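\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\numberwithin{equation}{section}

\begin{document}

\title{The Codimension One Conjecture for Complete Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattani, Cox and Dickenstein conjectured that $\dim(X)+1$ forms in the
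irrelevant ideal of a complete simplicial toric variety $X$, with no
common zeros on $X$, generate an ideal of codimension one in the
critical degree.  We disprove the conjecture and classify the
projective toric varieties on which it holds.  We then replace it by an
exact formula for the codimension, which shows that the conjecture is
true whenever the forms define a log canonical pair.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a complete fan $\Sigma$ in $N_\R$, where $N$ is a lattice of rank
$n \ge 1$ with dual $M$, and let $X$ be its toric variety over $\C$.
Write $n_1,\dots,n_r$ for the primitive generators of the rays and
$D_1,\dots,D_r$ for the invariant prime divisors.  The homogeneous
coordinate ring $S = \C[x_1,\dots,x_r]$ is graded by $\deg(x_j) = [D_j]
\in A_{n-1}(X)$.  Its \emph{irrelevant ideal} $B(\Sigma)$ is generated
by the monomials $\hat x_\sigma = \prod_{n_j \notin \sigma} x_j$,
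$\sigma \in \Sigma$.  Standard facts about toric varieties can be found
in \cite{cls}.

Let $f_0,\dots,f_n \in S$ be forms of degrees $\a_0,\dots,\a_n$ with no
common zeros on $X$.  This means that their zero set in $\C^r$ lies in
that of $B(\Sigma)$.  Put
\[
I = \langle f_0,\dots,f_n\rangle, \qquad
\b_0 = \sum_{j=1}^r \deg(x_j), \qquad
\rho = \sum_{i=0}^n \a_i - \b_0 .
\]
The class $\rho$ is the \emph{critical degree}.  For $X = \PP^n$, a
theorem of Macaulay says that $(S/I)_\rho$ is a line.  Cattani, Cox and
Dickenstein proposed the following toric version in \cite[Conj.\
3.12]{ccd}, known as the \emph{Codimension One Conjecture}:
\begin{equation}
\label{conj}
X \text{ simplicial and } f_0,\dots,f_n \in B(\Sigma)
\quad\Longrightarrow\quad \dim((S/I)_\rho) = 1.
\end{equation}
The purpose of this paper is to settle \eqref{conj}.

Section~\ref{vanishingsec} attaches a sheaf to any polytope of
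effective invariant divisors in a $\Q$-Cartier class, and computes its
cohomology.  The class need not be nef.  Section~\ref{codimsec} uses
this to prove the correct form of \eqref{conj}.  Let $L \subset S_\rho$
be spanned by the monomials $H$ such that the exponent of $x_1\cdots
x_rH$ lies in the Newton polytope of $f_0\cdots f_n$.  Under the
hypotheses of the conjecture, Theorem~\ref{codim} gives
\begin{equation}
\label{introformula}
\dim((S/I)_\rho) = 1 + \dim\big(S_\rho/(I_\rho + L)\big).
\end{equation}
In particular, the conjecture is true when $(X,\sum_i \Div(f_i))$ is
log canonical.  These results also hold for nonsimplicial $X$, provided
that the degrees are $\Q$-Cartier.

The last term of \eqref{introformula} need not vanish, and so the
conjecture is false.  In Section~\ref{conversesec} we show that all
sequences of powers $f_0^{e_0},\dots,f_n^{e_n}$ satisfy it if and only
if every $\a_i$ is nef.  It follows that the conjecture holds on a
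projective simplicial $X$ exactly when all effective divisors are nef.
If $X$ is smooth, this leaves only the products of projective spaces.
Section~\ref{examplesec} measures the failure.  Every value of the
Hilbert function of every standard graded Artinian algebra is realized,
through an explicit construction, by the last term of
\eqref{introformula}.  The conjecture also fails for general forms
defining smooth hypersurfaces in a smooth projective fourfold.

The earlier codimension one theorems concern nef degrees.  Cox
\cite{cox} treated equal ample degrees, Cattani and Dickenstein
\cite{cad} multiples of one ample degree, and \cite{ccd} arbitrary ample
degrees on a simplicial variety.  Cox and Dickenstein \cite{cd} bounded
the codimension for essential families of nef Cartier degrees, and
deduced codimension one when these are big.  Their upper bound and their
codimension one theorem are recovered in Section~\ref{codimsec}.  More
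recently, Bruzzo, Gondim, Holanda and Montoya \cite{bghm} returned to
the conjecture and treated a special case, again with nef degrees.  Our
use of the Koszul complex follows \cite{cd}.  The idea of cutting down
its terms by multiplier ideals is that of the Skoda complex of Ein and
Lazarsfeld \cite{el}.

The conjecture arose from the computation of toric residues.  The
residue is a linear functional on $(S/I)_\rho$, and it is shown in
\cite{ccd} to be nonzero under the hypotheses of \eqref{conj}.  Thus the
conjecture predicts that the residue is the only obstruction to
membership in $I_\rho$.  Theorem~\ref{codim} proves this for the
elements of $L$, and identifies the space of all other obstructions with
$S_\rho/(I_\rho+L)$.

\section{A Vanishing Theorem for Arbitrary Polytopes}
\label{vanishingsec}

We identify $s \in \R^r$ with the divisor $\sum_j s_jD_j$, and write
$\one = (1,\dots,1)$.  If $s$ is $\R$-Cartier, let $\varphi_s : N_\R \to
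\R$ be the function which is linear on each cone of $\Sigma$ and has
$\varphi_s(n_j) = s_j$.  For a $\Q$-Cartier class $\a \in A_{n-1}(X)$,
put
\begin{align*}
\Lambda_\a &= \{s \in \Z^r \mid \deg(x^s) = \a\},\\
P_\a &= \{s \in \R^r_{\ge 0} \mid s \text{ has class } \a
\text{ in } A_{n-1}(X)_\R\}.
\end{align*}
Thus $P_\a$ is a copy of the usual polytope of $\a$.  If $s$ and $t$
both have class $\a$, then $\varphi_s - \varphi_t$ is linear on $N_\R$.
The class $\a$ is nef if and only if $\varphi_s$ is convex, and big if
and only if $\dim(P_\a) = n$.

For a nonempty polytope $\Delta \subset P_\a$, define
\[
h_\Delta(w) = \min_{t \in \Delta} \varphi_t(w) \ge 0, \qquad w \in N_\R.
\]
This function is additive under Minkowski sums.  Let $s$ have class
$\a$.  The linear functions $\varphi_s - \varphi_t$, $t \in \Delta$,
form a polytope in $M_\R$, and their maximum is $\varphi_s - h_\Delta$.
Hence $\varphi_s - h_\Delta$ is convex, and the separation theorem gives
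\begin{equation}
\label{separate}
s \in \Delta \iff \varphi_s \ge h_\Delta \text{ on } N_\R .
\end{equation}

\begin{definition}
\label{def:sheaf}
Let $\cL_\Delta \subset \cO_X(\a)$ be the sheaf whose sections over the
affine open set $X_\sigma$, $\sigma \in \Sigma$, are spanned by the
Laurent monomials $x^s$, $s \in \Lambda_\a$, with
\begin{equation}
\label{local}
\varphi_s(w) \ge h_\Delta(w) \quad\text{and}\quad \varphi_s(w) > 0
\qquad\text{for all } w \in \sigma\setminus\{0\}.
\end{equation}
\end{definition}

These modules do glue to a coherent sheaf.  Indeed, subdivide $\sigma$
into finitely many polyhedral cones on which $h_\Delta$ is linear.  Then
\eqref{local} need only be tested on the rays of the subdivision.  So if
$x^s$ satisfies \eqref{local} on a face $\sigma \cap m^\perp$, where $m
\in \sigma^\vee\cap M$, then $\chi^{km}x^s$ satisfies it on $\sigma$ for
large $k$.

For $s \in P_\a$, set
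\[
C_s = \{w \in N_\R \mid \varphi_s(w) = 0\}.
\]
This is the union of the cones of $\Sigma$ all of whose generators $n_j$
have $s_j = 0$.  We use reduced cohomology with the convention
$\widetilde H^{-1}(\emptyset,\C) = \C$.

\begin{theorem}
\label{vanishing}
Let $\a$ be a $\Q$-Cartier class on a complete toric variety $X$, and
let $\Delta \subset P_\a$ be a nonempty polytope.  Then for all $q \ge
0$,
\[
H^q(X,\cL_\Delta) \simeq \bigoplus_{s \in \Delta\cap\Lambda_\a}
\widetilde H^{q-1}(C_s\setminus\{0\},\C).
\]
In particular, $H^0(X,\cL_\Delta)$ is spanned by the monomials $x^s$,
$s \in \Delta\cap\Lambda_\a$, which are divisible by $x_1\cdots x_r$.
\end{theorem}

\begin{proof}
We follow Demazure's method \cite[\S 9.1]{cls}.  The \v{C}ech complex of
$\cL_\Delta$ for the cover given by the maximal cones is graded by
$\Lambda_\a$.  Fix $s \in \Lambda_\a$, and let
\[
g = \varphi_s - h_\Delta, \qquad
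Z = \{w \in N_\R\setminus\{0\} \mid g(w) < 0 \text{ or }
\varphi_s(w) \le 0\}.
\]
Then $x^s$ is a section over $X_\sigma$ exactly when $Z\cap\sigma =
\emptyset$.  Since $h_\Delta \ge 0$, we have
\[
\{g < 0\} \subset Z \subset \{g \le 0\}.
\]
Suppose that $g(w_0) < 0$ and $w \in Z$.  By convexity, $g$ is negative
on the segment from $w_0$ to $w$, except possibly at $w$.  Thus
\begin{equation}
\label{star}
Z \text{ is star-shaped about every point where } g < 0.
\end{equation}

Let $\sigma \in \Sigma$.  If $g$ is negative somewhere on $\sigma$, then
$Z\cap\sigma$ is contractible by \eqref{star}.  Otherwise $Z\cap\sigma =
(\sigma\cap\{\varphi_s \le 0\})\setminus\{0\}$, which is convex because
$\sigma$ is strongly convex and $\varphi_s$ is linear on $\sigma$.  So
the maximal cones cut out a finite closed cover of $Z$ all of whose
intersections are empty or contractible.  By the Mayer--Vietoris
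spectral sequence, $Z$ has the same cohomology as the nerve
$\mathcal{N}$ of this cover.

Let $\mathcal{T}$ be the full simplex on the set of maximal cones.  The
part of degree $s$ of the \v{C}ech complex has one basis element for
each face of $\mathcal{T}$ not in $\mathcal{N}$, and it is the cochain
complex of the pair $(\mathcal{T},\mathcal{N})$.  Therefore
\[
H^q(X,\cL_\Delta)_s \simeq \widetilde H^{q-1}(Z,\C).
\]
If $s \notin \Delta$, then $Z$ is contractible by \eqref{separate} and
\eqref{star}.  If $s \in \Delta$, then $g \ge 0$ and $\varphi_s \ge 0$,
so that $Z = C_s\setminus\{0\}$.  This proves the formula.  The last
assertion follows because $C_s = \{0\}$ if and only if all $s_j$ are
positive.
\end{proof}

\begin{remark}
\label{nefcase}
Suppose that $\a$ is nef and $\Delta = P_\a$.  Then $h_\Delta = 0$ and
$\cL_\Delta \simeq \cO_X(\a-\b_0)$.  Moreover $C_s$ is the normal cone
of $P_\a$ at $s$.  It is a linear subspace when $s$ is in the relative
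interior of $P_\a$, and otherwise $C_s \setminus\{0\}$ is contractible.
So in this case Theorem~\ref{vanishing} is the theorem of Batyrev and
Borisov \cite{bb}, in the dual form of \cite[Cor.\ 1.3]{cd}.
\end{remark}

\begin{remark}
Suppose that $X$ is smooth and $\Delta$ is the Newton polytope of a form
whose terms generate the ideal sheaf $\mathfrak{b}$.  By Howald's
theorem \cite{how}, $\cL_\Delta$ is isomorphic to $\cO_X(\a-\b_0)$
twisted by the multiplier ideal of $\mathfrak{b}^{1-\varepsilon}$, for
small $\varepsilon > 0$.  We will not need this description.
\end{remark}

The next notion explains the role of the irrelevant ideal.

\begin{definition}
A point $s \in P_\a$ is {\bfseries pointed} if $C_s$ is a strongly
convex cone.  A polytope $\Delta \subset P_\a$ is {\bfseries pointed} if
all of its points are.
\end{definition}

For $\lambda,\mu > 0$ we have $C_{\lambda s+\mu t} = C_s\cap C_t$.
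Hence a polytope with pointed vertices is pointed, and so is a Minkowski
sum of pointed polytopes.

\begin{lemma}
\label{pointed}
Let $\a$ be a $\Q$-Cartier class.
\begin{enumerate}
\item If $f \in B(\Sigma)$ is a nonzero form of degree $\a$, then the
Newton polytope of $f$ is pointed and $\a$ is big.
\item If $\a$ is big and nef, then $P_\a$ is pointed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a monomial $x^s$ of $f$ is divisible by some $\hat x_\sigma$.
All $n_j$ with $s_j = 0$ then lie in $\sigma$, so $C_s$ is the face of
$\sigma$ on which $\varphi_s$ vanishes.  Thus $s$ is pointed.  Choose $m
\in M_\R$ positive on $\sigma\setminus\{0\}$.  For small $\varepsilon >
0$, the vector $(s_j+\varepsilon\langle m,n_j\rangle)_j$ has class $\a$
and positive coordinates, so $\dim(P_\a) = n$.

For (2), let $s \in P_\a$.  Since $\varphi_s$ is convex and nonnegative,
$C_s$ is a convex cone.  Suppose that $\pm w \in C_s$.  For every $t \in
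P_\a$, the linear function $\varphi_t-\varphi_s$ is nonnegative at $\pm
w$, and hence vanishes at $w$.  As $\dim(P_\a) = n$, this forces $w =
0$.
\end{proof}

\begin{corollary}
\label{acyclic}
If $\Delta$ is pointed, then $H^q(X,\cL_\Delta) = 0$ for all $q > 0$.
\end{corollary}

\begin{proof}
Each set $C_s\setminus\{0\}$ in Theorem~\ref{vanishing} is empty or
convex.
\end{proof}

\section{A Formula for the Codimension}
\label{codimsec}

Let $f_0,\dots,f_n$ be nonzero forms of $\Q$-Cartier degrees
$\a_0,\dots,\a_n$ with no common zeros on $X$.  Let $\Div(f_i)$ be the
effective divisor defined by $f_i$, and let $U_i$ be the complement of
its support.  We recall the toric residue from \cite{cox,ccd}.  If
$\Omega$ is the Euler form, then $\Omega/(x_1\cdots x_r)$ is the
invariant volume form of the torus, and multiplication by it identifies
$\cO_X(-\sum_j D_j)$ with the sheaf $\widehat\Omega^n_X$ of Zariski
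$n$-forms.  For $H \in S_\rho$, the form $H\Omega/(f_0\cdots f_n)$ is a
\v{C}ech $n$-cocycle for the cover $\{U_i\}$.  The image of its class
under the trace isomorphism $H^n(X,\widehat\Omega^n_X) \simeq \C$ is the
residue $\Res(H)$.  Elements of $I_\rho$ give coboundaries, so we obtain
\[
\Res : (S/I)_\rho \longrightarrow \C .
\]

For each $i$, choose a polytope $\Delta_i \subset P_{\a_i}$ containing
the exponents of $f_i$.  For $J \subset \{0,\dots,n\}$, write
\[
\a_J = \sum_{i\in J}\a_i, \qquad \Delta_J = \sum_{i \in J}\Delta_i,
\qquad f_J = \prod_{i\in J} f_i .
\]

\begin{definition}
\label{def:L}
Let $L_J \subset S_{\a_J-\b_0}$ be the span of the monomials $x^u$ with
$u+\one \in \Delta_J$.  We write $L \subset S_\rho$ for this space when
$J = \{0,\dots,n\}$, and $L^{(i)} \subset S_{\rho-\a_i}$ when $J$ is the
complement of $\{i\}$.
\end{definition}

By Lemma~\ref{pointed}, the following theorem applies as soon as each
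$f_i$ either lies in $B(\Sigma)$ or has big and nef degree.

\begin{theorem}
\label{codim}
Let $X$ be a complete toric variety of dimension $n$, and let $f_i$ and
$\Delta_i$ be as above.  If every $\Delta_i$ is pointed, then:
\begin{enumerate}
\item The toric residue induces an isomorphism
\[
L\Big/\sum_{i=0}^n f_iL^{(i)} \ \xrightarrow{\ \sim\ }\ \C .
\]
In particular, an element of $L$ lies in $I$ if and only if its residue
is zero.
\item The kernel of $\Res : (S/I)_\rho \to \C$ maps isomorphically onto
$S_\rho/(I_\rho+L)$, and
\[
\dim((S/I)_\rho) = 1 + \dim\big(S_\rho/(I_\rho+L)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cL_J = \cL_{\Delta_J}$ and $h_i = h_{\Delta_i}$.  Since
$\Delta_\emptyset = \{0\}$, we have $\cL_\emptyset = \cO_X(-\sum_jD_j)
\simeq \widehat\Omega^n_X$.  A monomial $x^v$ of $f_i$ satisfies
$\varphi_v \ge h_i \ge 0$.  By \eqref{local}, multiplication by $f_i$
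therefore maps $\cL_J$ into $\cL_{J\cup\{i\}}$ for $i \notin J$.  With
the usual Koszul signs, we get a complex
\begin{equation}
\label{koszul}
0 \to \widehat\Omega^n_X \to \cF^1 \to \dots \to \cF^{n+1} \to 0,
\qquad \cF^p = \bigoplus_{|J| = p}\cL_J .
\end{equation}

We first show that \eqref{koszul} is exact.  Let $\xi \in X$ lie in the
orbit of the cone $\sigma$.  Lift it to $\tilde\xi \in \C^r$, with
$\tilde\xi_j = 0$ exactly when $n_j \in \sigma$, and choose $i$ with
$f_i(\tilde\xi) \ne 0$.  Then $f_i$ has a monomial $x^v$ involving no
variable of $\sigma$, so $\varphi_v = h_i = 0$ on $\sigma$.  It follows
from \eqref{local} that multiplication by $x^v$ is an isomorphism $\cL_J
\to \cL_{J\cup\{i\}}$ over $X_\sigma$ whenever $i \notin J$.  The
function $f_i/x^v$ is regular on $X_\sigma$ and nonzero at $\xi$.  Hence
$\xi \in U_i$, and near $\xi$ multiplication by $f_i$ is also an
isomorphism $\cL_J \to \cL_{J\cup\{i\}}$.  So near $\xi$, the complex
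\eqref{koszul} is the mapping cone of an isomorphism, and it is exact.

For $J \ne \emptyset$ the polytope $\Delta_J$ is pointed.
Theorem~\ref{vanishing} and Corollary~\ref{acyclic} give
\[
H^0(X,\cL_J) = x_1\cdots x_r\,L_J, \qquad H^q(X,\cL_J) = 0
\ \text{ for } q > 0 .
\]
Thus \eqref{koszul} is an acyclic resolution of $\widehat\Omega^n_X$,
and its global sections compute the cohomology of that sheaf.  In degree
$n$, we obtain a canonical isomorphism
\begin{equation}
\label{iso}
L\Big/\sum_i f_iL^{(i)} \simeq
\operatorname{coker}\big(H^0(X,\cF^n) \to H^0(X,\cF^{n+1})\big)
\xrightarrow{\ \sim\ } H^n(X,\widehat\Omega^n_X).
\end{equation}

To identify \eqref{iso}, send a local section $G$ of $\cL_J$ to
\[
\frac{G}{f_J}\cdot\frac{\Omega}{x_1\cdots x_r}\, .
\]
Since $G$ vanishes along every $D_j$, this is a local section of
$\widehat\Omega^n_X$ on $\bigcap_{i\in J}U_i$.  Division by $f_J$ turns
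the Koszul differential into the \v{C}ech differential.  So we have a
morphism from \eqref{koszul} to the \v{C}ech resolution of
$\widehat\Omega^n_X$ for the cover $\{U_i\}$, and it is the identity on
$\widehat\Omega^n_X$.  The canonical map from the cohomology of the
global sections of a resolution to sheaf cohomology is compatible with
such morphisms.  Therefore \eqref{iso} sends $H \in L$ to the class of
$H\Omega/(f_0\cdots f_n)$.  Taking the trace gives the isomorphism in
(1).  The second assertion of (1) follows because $\sum_i f_iL^{(i)}
\subset I_\rho$ and the residue vanishes on $I_\rho$.

By (1), the subspace $(I_\rho+L)/I_\rho$ of $(S/I)_\rho$ is a line on
which $\Res$ is nonzero.  It is thus a complement to the kernel of
$\Res$, which proves (2).
\end{proof}

We can now prove the conjecture under a hypothesis on singularities.

\begin{corollary}
\label{lc}
Let $X$ be a complete toric variety of dimension $n$, and let
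$f_0,\dots,f_n$ be nonzero forms of $\Q$-Cartier degrees with no common
zeros on $X$.  Then $\Res : (S/I)_\rho \to \C$ is an isomorphism in each
of the following cases:
\begin{enumerate}
\item All $\a_i$ are big and nef.
\item All $f_i$ lie in $B(\Sigma)$, and the pair $(X,\sum_{i\in
J}\Div(f_i))$ is log canonical for some $J \subset \{0,\dots,n\}$ such
that $\a_i$ is nef for $i \notin J$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to choose pointed polytopes for which $L = S_\rho$.  Write
$\Delta = \sum_i\Delta_i$.  In case (1), take $\Delta_i = P_{\a_i}$.
Then $h_\Delta = 0$, and $L = S_\rho$ by \eqref{separate}.

In case (2), let $\Delta_i$ be the Newton polytope of $f_i$ for $i \in
J$, and $P_{\a_i}$ for $i \notin J$.  These are pointed by
Lemma~\ref{pointed}, and $h_\Delta = \sum_{i\in J}h_{\Delta_i}$.  The
hypothesis implies that $K_X$ is $\Q$-Cartier, so $\varphi_\one$ is
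defined.  A primitive vector $w \in N$ defines a toric divisorial
valuation.  Its log discrepancy with respect to $X$ is
$\varphi_\one(w)$.  Its value on $\Div(f_i)$ is the minimum of
$\varphi_v(w)$ over the exponents $v$ of $f_i$, which is
$h_{\Delta_i}(w)$ for $i \in J$.  Since the pair is log canonical, we
get $\varphi_\one \ge h_\Delta$.  For a monomial $x^u \in S_\rho$, it
follows that $\varphi_{u+\one} \ge \varphi_\one \ge h_\Delta$, so $x^u
\in L$ by \eqref{separate}.
\end{proof}

\begin{remark}
Part (1) contains the codimension one theorem \cite[Cor.\ 2.5]{cd}.
Part (2) applies, for example, when $X$ is smooth and $\sum_{i\in
J}\Div(f_i)$ is reduced with normal crossings.  The proof uses only
toric valuations, so the conclusion persists for all forms with the same
Newton polytopes and no common zeros.
\end{remark}

\begin{remark}
The complex \eqref{koszul} is exact whether or not the $\Delta_i$ are
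pointed.  Its hypercohomology spectral sequence converges to zero and
has $E_2^{n+1,0} = L/\sum_i f_iL^{(i)}$.  For arbitrary $\Q$-Cartier
degrees, this gives
\[
\dim((S/I)_\rho) \le 1 + \dim\big(S_\rho/(I_\rho+L)\big) +
\sum_{1 \le |J| \le n-1} \dim H^{n-|J|}(X,\cL_J).
\]
For nef Cartier degrees and $\Delta_i = P_{\a_i}$, Remark~\ref{nefcase}
turns this into the upper bound of \cite[Thm.\ 2.2]{cd}.
\end{remark}

\section{Where the Conjecture Holds}
\label{conversesec}

In this section $X$ is complete and simplicial, so every class is
$\Q$-Cartier.

\begin{definition}
A sequence of forms $f_0,\dots,f_n$ is {\bfseries admissible} if the
$f_i$ lie in $B(\Sigma)$ and have no common zeros on $X$.
\end{definition}

For an admissible sequence, each $U_i$ is affine, being the quotient of
the affine variety $\{f_i \ne 0\} \subset \C^r$.  Since
$H^n(X,\widehat\Omega^n_X) \ne 0$, no $n$ affine open sets cover $X$, so
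all $f_i$ are nonzero.  Forms of ample degree lie in $B(\Sigma)$ by
\cite[(2.1)]{ccd}, and hence admissible sequences exist whenever $X$ is
projective.

If $f_0,\dots,f_n$ is admissible and $e \in \Z_{>0}^{n+1}$, then
$f_0^{e_0},\dots,f_n^{e_n}$ is admissible too.  Let $c(e)$ be the
codimension of $\langle f_0^{e_0},\dots,f_n^{e_n}\rangle$ in its
critical degree $\sum_i e_i\a_i - \b_0$.  The next result is a converse
to the codimension one theorem for nef degrees.

\begin{theorem}
\label{converse}
Let $f_0,\dots,f_n$ be admissible, of degrees $\a_0,\dots,\a_n$.
\begin{enumerate}
\item If $\sum_i e_i\a_i$ is not ample, then there is $\varepsilon > 0$
with $c(qe) \ge \varepsilon q^n$ for all large integers $q$.
\item We have $c(e) = 1$ for all $e$ if and only if every $\a_i$ is nef.
In that case $X$ is projective.
\end{enumerate}
\end{theorem}

Here a class is called ample if some positive multiple is an ample
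Cartier class.

\begin{proof}
Let $\gamma = \sum_i e_i\a_i$.  By Lemma~\ref{pointed}, $P_\gamma$ has
dimension $n$.  For a vertex $s$ of $P_\gamma$, put $T(s) = \{j \mid s_j
= 0\}$.  The vectors $n_j$, $j \in T(s)$, generate the normal cone at
$s$, which has dimension $n$.

Suppose that for each vertex these vectors lie in a cone of $\Sigma$.
Since $\Sigma$ is simplicial, they are then exactly the generators of a
maximal cone.  The normal cones cover $N_\R$, so every maximal cone
$\sigma$ arises in this way.  In other words, there is $s \in P_\gamma$
with $s_j = 0$ for $n_j \in \sigma$ and $s_j > 0$ for $n_j \notin
\sigma$.  This is the criterion for $\gamma$ to be ample.

So in the situation of (1), there is a vertex whose set $T = T(s)$
indexes vectors lying in no cone of $\Sigma$.  Every $\hat x_\sigma$ is
then divisible by some $x_j$ with $j \in T$.  Thus $B(\Sigma)$ is
contained in $\mathfrak{p} = \langle x_j \mid j \in T\rangle$, and
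\[
\langle f_0^{qe_0},\dots,f_n^{qe_n}\rangle \subset \mathfrak{p}^q .
\]
It follows that $c(qe)$ is at least the number of monomials of degree
$q\gamma-\b_0$ outside $\mathfrak{p}^q$.  The set
\[
W = \Big\{t \in P_\gamma \ \Big|\ t_j > 0 \text{ for all } j,\
\sum_{j\in T}t_j < 1\Big\}
\]
is convex and contains all interior points of $P_\gamma$ near our
vertex, so it has positive volume.  Each $t \in qW\cap\Lambda_{q\gamma}$
gives such a monomial, namely $x^{t-\one}$.  Since $\Lambda_{q\gamma}$
is a translate of the image of $M$ in $\Z^r$, the number of these points
is asymptotic to $\operatorname{vol}(W)q^n$.  This proves (1).

If every $\a_i$ is nef, then $c(e) = 1$ for all $e$ by
Lemma~\ref{pointed} and Corollary~\ref{lc}.  By (1), $\sum_i\a_i$ is
then ample, so $X$ is projective.  Conversely, suppose that some $\a_i$
is negative on a curve.  Taking $e_i$ large and the other exponents
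equal to $1$ makes $\gamma$ negative on the same curve, and (1) shows
that $c$ is unbounded.
\end{proof}

This determines the varieties on which \eqref{conj} is true.  The
description in (3) below of the varieties satisfying (2) is due to
Fujino and Sato \cite{fs}; we include a short argument.

\begin{theorem}
\label{classify}
Let $X$ be a complete simplicial toric variety with at least one
admissible sequence, for instance a projective one.  The following are
equivalent:
\begin{enumerate}
\item The Codimension One Conjecture holds for all admissible sequences
on $X$.
\item Every effective divisor on $X$ is nef.
\item There is a finite surjective toric morphism from a product of
projective spaces to $X$.
\end{enumerate}
If $X$ is smooth, these hold if and only if $X$ is a product of
projective spaces.
\end{theorem}

\begin{proof}
Theorem~\ref{converse} shows that (2) implies (1).  Assume (1).
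Applying Theorem~\ref{converse} to any admissible sequence, we see that
$X$ is projective.  Fix an index $j$ and a maximal cone $\sigma$, and
let $f_0 = x_j^k\hat x_\sigma$.  Let $f_1,\dots,f_n$ be general forms of
a very ample degree.  They have no common zeros on the support of
$\Div(f_0)$, which has dimension $n-1$.  So the sequence is admissible,
and $k[D_j] + \deg(\hat x_\sigma)$ is nef by Theorem~\ref{converse}.
Letting $k \to \infty$ shows that $D_j$ is nef.  This gives (2).

On a product of projective spaces every effective divisor is nef, and
nefness can be tested after a finite surjective pullback.  Hence (3)
implies (2).

Now assume (2).  For each maximal cone $\sigma$, the classes $[D_j]$
with $n_j \notin \sigma$ form a basis of $A_{n-1}(X)_\R$, and every nef
class is a nonnegative combination of them.  So each of these bases
generates the effective cone.  Every $n_j$ lies outside some maximal
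cone, so every $[D_j]$ spans an edge of the effective cone.  Group the
indices into sets $R_1,\dots,R_{r-n}$ according to this edge.  Then each
maximal cone omits exactly one index of each $R_a$.  Taking coordinates
in the relations $\sum_j\langle m,n_j\rangle[D_j] = 0$, $m \in M$, we
find positive integers $c_j$ such that
\[
\sum_{j \in R_a} c_jn_j = 0, \qquad a = 1,\dots,r-n .
\]
Thus there is a map from the lattice of $\prod_a\PP^{|R_a|-1}$ to $N$
sending the ray generators to the vectors $c_jn_j$.  Over $\R$ it is a
surjection of spaces of dimension $n$, hence an isomorphism.  It carries
the fan of the product to a fan containing all maximal cones of
$\Sigma$, and so to $\Sigma$.  This proves (3).

If $X$ is smooth, the bases above are $\Z$-bases of $A_{n-1}(X)$.  The
$[D_j]$ on a given edge are then equal, and we may take all $c_j = 1$.
Since the $n_j$ generate $N$, the map of lattices is an isomorphism.
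\end{proof}

\section{Counterexamples and Artinian Algebras}
\label{examplesec}

Our examples live on split projective bundles.  For integers $k \ge 1$
and $a_1,\dots,a_l \ge 0$, let $X(k;a_1,\dots,a_l)$ be the toric
$\PP^l$-bundle over $\PP^k$ with coordinate ring
$\C[y_0,\dots,y_k,x_1,\dots,x_l,z]$, where
\[
\deg(y_i) = (1,0), \qquad \deg(x_j) = (-a_j,1), \qquad \deg(z) = (0,1)
\]
and
\[
B(\Sigma) = \langle y_0,\dots,y_k\rangle \cap
\langle x_1,\dots,x_l,z\rangle .
\]
It is smooth and projective of dimension $k+l$.  A maximal cone omits
the ray of one $y_i$ and the ray of one of $x_1,\dots,x_l,z$.  A class
is ample when both of its coordinates are positive, and $\b_0 =
(k+1-\sum_ja_j,\,l+1)$.

We start with a counterexample that can be checked by hand.

\begin{example}
\label{surface}
The surface $X(1;1)$ is the blow-up of $\PP^2$ at a point.  Write $x =
x_1$ and take
\[
f_0 = x^2y_0, \qquad f_1 = zy_0 + xy_1^2, \qquad f_2 = zy_1 .
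\]
These forms lie in $B(\Sigma)$.  A common zero with $(x,z) \ne (0,0)$
has $y_0 = y_1 = 0$, so the sequence is admissible.  The critical degree
is $(0,2)$, and $S_\rho$ has the basis
\[
z^2,\ xzy_0,\ xzy_1,\ x^2y_0^2,\ x^2y_0y_1,\ x^2y_1^2 .
\]
The space $I_\rho$ has the basis $y_0f_0,\ y_1f_0,\ xf_1,\ xf_2$.  Hence
$\dim((S/I)_\rho) = 2$.
\end{example}

With Theorem~\ref{codim}, the same kind of construction realizes any
graded piece of any Artinian quotient of a polynomial ring.

\begin{theorem}
\label{universal}
Let $R = \C[y_0,\dots,y_k]$ with $k \ge 1$, and let $g_1,\dots,g_n$ be
forms of positive degrees with no common zeros on $\PP^k$.  Put $A =
R/\langle g_1,\dots,g_n\rangle$, and fix $t \ge 0$.  Then there is a
smooth projective toric variety of dimension $n$ and Picard number $2$
with an admissible sequence $f_0,\dots,f_n$ such that
\[
\ker\big(\Res : (S/I)_\rho \to \C\big) \simeq A_t, \qquad
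\dim((S/I)_\rho) = 1 + \dim(A_t).
\]
The variety and the degrees $\a_i$ depend only on $k$, $t$ and the
degrees of the $g_i$.
\end{theorem}

\begin{proof}
Let $d_i = \deg(g_i)$ and $l = n-k$, and note that $l \ge 1$.  Choose $a
\ge 1$ so large that
\[
b = a + t + k + 1 - \sum_{i=1}^n d_i
\]
is positive.  Let $X = X(k;a,\dots,a)$, with $l$ entries $a$.  Let $f_0$
be a general polynomial of degree $l+1$ in $x_1,\dots,x_l$ and degree
$b$ in $y_0,\dots,y_k$, homogeneous in each group of variables.  For $1
\le i \le n$, let
\[
f_i = zg_i + \sum_{j=1}^l x_jg_{ij}, \qquad g_{ij} \in R_{d_i+a}
\text{ general}.
\]
All $f_i$ lie in $B(\Sigma)$.  Their degrees are $\a_0 =
(b-(l+1)a,\,l+1)$ and $\a_i = (d_i,1)$, and the choice of $b$ gives
\[
\rho = (t,n).
\]

On $\Gamma = \{x_1 = \dots = x_l = 0\} \simeq \PP^k$, the forms $f_i$
with $i \ge 1$ restrict to the $g_i$, so there are no common zeros on
$\Gamma$.  Vanishing at a given point of $X\setminus\Gamma$ imposes one
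nontrivial affine linear condition on the free coefficients of each
$f_i$.  These are $n+1$ independent conditions, and $\dim(X) = n$.  So a
general choice has no common zeros, and the sequence is admissible.

We apply Theorem~\ref{codim}, taking for $\Delta_0$ the Newton polytope
of $f_0$ and $\Delta_i = P_{\a_i}$ for $i \ge 1$.  The latter classes
are ample, so $\Delta = \sum_i\Delta_i$ has $h_\Delta = h_{\Delta_0}$.
All monomials $x_j^{l+1}y_i^b$ occur in $f_0$.  Hence $h_\Delta$
vanishes on each maximal cone omitting the ray of some $x_j$.  On a
maximal cone omitting the ray of $z$, we have
\[
h_\Delta(w) = (l+1)\min(w_1,\dots,w_l),
\]
where $w_j$ is the coordinate of $w$ along the ray of $x_j$.  Consider a
monomial of degree $\rho$ in which $x_j$ has exponent $u_j$.  By
\eqref{separate}, it lies in $L$ if and only if $\sum_{j=1}^l(u_j+1) \ge
l+1$.  Thus $L = \langle x_1,\dots,x_l\rangle_\rho$, and
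\[
S_\rho/(I_\rho+L) =
\big(R[z]/\langle zg_1,\dots,zg_n\rangle\big)_{(t,n)} = A_t\cdot z^n .
\]
The result now follows from part (2) of Theorem~\ref{codim}.
\end{proof}

\begin{remark}
The Hilbert function of $A$ varies with the coefficients of the $g_i$.
So for admissible sequences, the codimension is not determined by $X$
and the degrees.  Moreover, evaluating \eqref{introformula} in general
includes finding the Hilbert functions of ideals of generic forms, which
are the subject of Fr\"oberg's conjecture \cite{fr}.
\end{remark}

In Example~\ref{surface}, the divisor of $f_0$ is not reduced.  Our last
example shows that the hypothesis of part (2) of Corollary~\ref{lc} can
be replaced neither by genericity nor by smoothness of the individual
hypersurfaces.

\begin{example}
\label{smooth}
Let $X = X(1;6,6,2)$, a smooth projective fourfold with $\b_0 =
(-12,4)$.  Take general forms
\[
f_0,f_1,f_2 \in S_{(-5,3)}, \qquad f_3,f_4 \in S_{(2,1)} .
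\]
A monomial of degree $(-5,3)$ involves some $x_j$ and has odd degree in
$y_0,y_1$, so $S_{(-5,3)} \subset B(\Sigma)$.  This space contains
$x_1^3y_i^{13}$, $x_2^3y_i^{13}$ and $x_3^3y_i$ for $i = 0,1$, so its
base locus is the curve $\Gamma = \{x_1=x_2=x_3=0\} \simeq \PP^1$.  The
class $(2,1)$ is very ample.  The five forms therefore have no common
zeros off $\Gamma$, and $f_3,f_4$ have none on $\Gamma$.  Thus the
sequence is admissible.

By Bertini's theorem, $\Div(f_3)$ and $\Div(f_4)$ are smooth, and the
other three divisors are smooth away from $\Gamma$.  For $i \le 2$, the
part of $f_i$ which is linear in the $x_j$ has the form
$z^2(\ell_1x_1+\ell_2x_2)$, where $\ell_1,\ell_2$ are general linear
forms in $y_0,y_1$.  These have no common zero on $\Gamma$.  Hence all
five divisors are smooth.

Nevertheless, $\rho = (1,7)$ and
\[
I \subset \langle x_1,x_2,x_3\rangle + \langle y_0,y_1\rangle^2 .
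\]
So $y_0z^7$ and $y_1z^7$ are linearly independent in $(S/I)_\rho$, and
the codimension is at least $2$.
\end{example}

\end{document}
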